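\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title[Staircases and numerical semigroups]{Staircases of lattices in three dimensions\\ and the relations of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A numerical semigroup with three generators has at most three minimal relations, but with four generators there is no absolute bound. Elmacioglu, Hilmer, O'Neill, Okandan, and Park-Kaufmann conjectured that for four generators and multiplicity $m$ the largest possible number of relations is $\lfloor 2+2\sqrt m\rfloor$. We prove this conjecture for every $m$. The upper bound is deduced from a theorem on lattices: for any subgroup of index $m$ in $\ZZ^3$, and any term order, the associated staircase has at most $2+2\sqrt m$ corners.

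We also show that the type of a numerical semigroup with four generators is at most twice its number of relations. This answers a question of Moscariello and Sammartano, and settles their uniform boundedness problem for Betti numbers in embedding dimension four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{se:intro}

How many equations does it take to generate the ideal of a monomial curve? In the plane one is enough, and Herzog~\cite{Herzog} proved that in three-dimensional space three are enough. A few years later Bresinsky~\cite{Bresinsky75} found that in four-dimensional space no fixed number will do. A convenient illustration is Arslan's family~\cite{Arslan}: for $h\ge2$, the curve with exponents
\[
h(h+1),\quad h(h+1)+1,\quad (h+1)^2,\quad (h+1)^2+1
\]
needs $2h+2$ equations. Its multiplicity at the origin is $h(h+1)$, so the number of equations is about twice the square root of the multiplicity. We show that these examples are extremal, and determine the extremal value for every multiplicity.

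\subsubsection*{Relations and multiplicity}
Let $S\subseteq\NN$ be a numerical semigroup, that is, a submonoid with finite complement. Its \emph{embedding dimension} is the number of its minimal generators, and its \emph{multiplicity} is the smallest of them. Let $\Bbbk$ be a field. We write $\rho(S)$ for the cardinality of a minimal presentation of $S$. It is the minimal number of generators of the defining ideal of the semigroup ring $\Bbbk[S]$, in the polynomial ring on the minimal generators of $S$.

The problem of maximizing $\rho(S)$ for a given embedding dimension and multiplicity is raised in \cite[Question~7.2]{EHOOP}. For embedding dimension four, the first case not covered by Herzog's theorem, an answer is predicted in \cite[Conjecture~7.1]{EHOOP}. It appears as Problem~3 in the list of open problems of Moscariello and Sammartano~\cite{MS}. Our main result confirms the prediction.

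\begin{theorem}
\label{th:main}
For each integer $m\ge4$, the largest value of $\rho(S)$ among numerical semigroups $S$ of embedding dimension four and multiplicity $m$ is
\[
\lfloor 2+2\sqrt m\rfloor\,.
\]
\end{theorem}

\subsubsection*{Relations and type}
An integer $f\notin S$ is a \emph{pseudo-Frobenius number} if $f+s\in S$ for each nonzero $s\in S$. The number of these integers is the \emph{type} of $S$; it is the last Betti number of $\Bbbk[S]$, whereas $\rho(S)$ is the first. In embedding dimension four, Bresinsky~\cite[Theorem~7]{Bresinsky88} proved that $\rho(S)\le 4+9\type(S)$. It is asked in \cite[Section~6]{MS} whether, conversely, the type is bounded by a function of $\rho(S)$. The answer is yes.

\begin{theorem}
\label{th:type}
If $S$ has embedding dimension four, then $\type(S)\le 2\rho(S)$.
\end{theorem}

\subsubsection*{Staircases}
Suppose $S$ is generated by $m,a_1,a_2,a_3$. In each residue class modulo $m$, take the least element of $S$ and write it in terms of $a_1,a_2,a_3$. If the expressions are chosen coherently, their coefficient vectors form a staircase in $\NN^3$ with $m$ points, and $\rho(S)$ is at most the number of corners of this staircase.

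An arbitrary staircase with $m$ points can have on the order of $m^{2/3}$ corners. Ours is a system of representatives for a lattice, and this forces every corner, with at most one exception, into a coordinate plane. A coordinate plane with $n$ corners holds at least about $n^2/2$ points. Two planes therefore account for about $2\sqrt m$ corners, while three might seem to allow about $\sqrt{6m}$. The work lies in showing that using the third plane always costs at least as much as it gains. Extra corners in that plane force points into the interior of the staircase, and the congruences between corners prevent the three planes from all having minimal size.

\subsubsection*{Relation to earlier work}
Elias, Robbiano, and Valla~\cite[Theorem~5.1]{ERV} bound the number of equations of a Cohen-Macaulay local ring in terms of its codimension and multiplicity. In codimension three their bound has order $m^{2/3}$. Work of Rosales and Garc\'ia-S\'anchez, and of Moscariello and Sammartano, gives the value in Theorem~\ref{th:main} for $m\le9$, and the latter authors show that semigroups do not attain the bound of \cite{ERV} when $m$ is large; see \cite[Section~2]{MS} for these results. Semigroups with many relations are constructed in \cite{Arslan, Bresinsky75, EHOOP}. What is new in Theorem~\ref{th:main} is the upper bound. We include examples attaining it so that the proof is complete.

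\subsubsection*{Leitfaden}
Section~\ref{se:staircases} introduces the staircase of a lattice and states the bound on its corners, Theorem~\ref{th:corners}. Section~\ref{se:congruences} collects the constraints that the lattice imposes, and Section~\ref{se:counting} uses them to prove the bound. Theorems~\ref{th:main} and~\ref{th:type} are proved in Section~\ref{se:semigroups}; the proof of the second is independent of the preceding sections.

\section{Staircases of lattices}
\label{se:staircases}

We write $e_1,e_2,e_3$ for the standard basis of $\ZZ^3$, and $\le$ for the coordinatewise order. For $u\in\NN^3$ set $|u|=u_1+u_2+u_3$. The \emph{support} of $u$ is the set of indices $i$ with $u_i>0$. We say $u$ is \emph{mixed} if its support has two elements, and \emph{interior} if it has three. Whenever $i,j,k$ appear together as indices, they are $1,2,3$ in some order.

Fix a subgroup $\Lambda\subseteq\ZZ^3$ of finite index $m$, and write $u\equiv v$ when $u-v\in\Lambda$. Fix also a \emph{term order} $\prec$, by which we mean a translation invariant total order on $\ZZ^3$ with $e_i\succ0$ for each $i$. Such an order well-orders $\NN^3$.

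\subsection*{Corners}
For $u\in\ZZ^3$, let $\overline u$ be the least element of $\NN^3$, with respect to $\prec$, that is congruent to $u$. The \emph{staircase} of $\Lambda$ is the set
\[
D=\{\overline u\mid u\in\ZZ^3\}\,.
\]
It has $m$ elements, and \emph{distinct elements of $D$ are not congruent}. If $v\in D$ and $0\le u\le v$, then $u\in D$, for otherwise $v-u+\overline u$ would precede $v$ in its class.

The \emph{corners} of $D$ are the minimal elements of $\NN^3\setminus D$ with respect to $\le$. Here is the result on which Theorem~\ref{th:main} rests; it is proved in Section~\ref{se:counting}.

\begin{theorem}
\label{th:corners}
The staircase $D$ has at most $2+2\sqrt m$ corners.
\end{theorem}

\begin{lemma}
\label{le:supports}
Let $c$ be a corner. If $c'$ is either $\overline c$, or a corner that is congruent to $c$ and different from it, then $c$ and $c'$ have disjoint supports.
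\end{lemma}

\begin{proof}
If $i$ were in both supports, $c-e_i$ and $c'-e_i$ would be distinct congruent elements of $D$.
\end{proof}

The lemma yields the following description of the corners.

There is one corner $\alpha_ie_i$ on each coordinate axis.

Let $\Pi_i$ denote the plane $u_i=0$, and $n_i$ the number of mixed corners in it. Such a corner $c$ satisfies
\[
\overline c=\lambda(c)e_i\qquad\text{for an integer $\lambda(c)$ with $0\le\lambda(c)<\alpha_i$}\,.
\]
We call $\lambda(c)$ the \emph{label} of $c$. Distinct mixed corners in the same plane have distinct labels. Moreover, at most one mixed corner in the three planes together has label $0$.

An interior corner is congruent to $0$, so there is at most one. When it exists we call it the \emph{notch}, and denote it $\nu$. Thus an interior point lies in $D$ if and only if its projections to the three coordinate planes lie in $D$ and, when there is a notch, it is not $\ge\nu$. We use this criterion repeatedly.

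\subsection*{The shape of a coordinate plane}
Consider one of the coordinate planes, with coordinates $(x,y)$, and let $n$ be its number of mixed corners. List these as $(x_p,y_p)$, where
\[
1\le x_1<\dots<x_n\qquad\text{and}\qquad y_1>\dots>y_n\ge1\,.
\]
The \emph{excess} $\xi$ of the plane is the number of its mixed points that lie in $D$ and satisfy $x+y>n$. When $n\ge1$, its \emph{stretch} is
\[
\sigma=(x_n-n)+(y_1-n)\ge0\,.
\]
For the plane $\Pi_i$ we denote these numbers $\xi_i$ and $\sigma_i$. A row or column of the plane is \emph{free} if it contains no mixed corner.

\begin{lemma}
\label{le:plane}
With the notation above, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item Each point $(x,y)\in\NN^2$ with $x+y\le n$ lies in $D$. Hence the plane contains $\binom n2+\xi$ mixed points of $D$.
\item The excess $\xi$ is also the number of mixed points of $D$ in the plane that lie on a free row or a free column.
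\item Suppose $n\ge1$. If $\sigma=0$, then $(x_p,y_p)=(p,n+1-p)$ for each $p$, and $\xi=0$. If $\sigma>0$, then $(n,1)$ or $(1,n)$ lies in $D$.
\item If $n\ge2$, then $\xi\ge\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so suppose $n\ge1$. One has $x_p\ge p$ and $y_p\ge n+1-p$, and the corners on the two axes lie beyond $x_n$ and $y_1$, respectively. So every corner in the plane has coordinate sum at least $n+1$. This gives (1).

The mixed points on no free row or column are the points $(x_p,y_q)$. Such a point lies in $D$ exactly when $p<q$, so there are $\binom n2$ of them in $D$. Thus (2) follows from (1).

If $\sigma=0$ the mixed corners are as stated, and each mixed point with $x+y>n$ is $\ge$ one of them. In general, $D$ contains the points $(x,1)$ with $n\le x<x_n$ and the points $(1,y)$ with $n\le y<y_1$. These two sets are disjoint when $n\ge2$. This proves (3) and (4).
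\end{proof}

\subsubsection*{Notes}
In the theory of multi-loop networks, staircases of this kind go by the name of minimum distance diagrams. Lemma~\ref{le:supports} and the uniqueness of the notch are well known there; see Fiduccia, Forcade, and Zito~\cite{FFZ}. The corners of $D$ are the exponents of the minimal generators of an initial ideal of the lattice ideal of $\Lambda$; this point of view is used by Sabariego and Santos~\cite{SS}. In that language, Theorem~\ref{th:corners} bounds the size of every reduced Gr\"obner basis of a lattice ideal of colength $m$ in three variables.

\section{Congruences between corners}
\label{se:congruences}

The results in this section all come from one observation: a point of $\NN^3$ that is congruent to a different point of $D$ cannot lie in $D$.

\subsection*{Steps}
Two mixed corners in one plane constrain the shape of another plane.

\begin{lemma}
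\label{le:step}
Let $c,c'$ be mixed corners in $\Pi_i$ with $\kappa=\lambda(c')-\lambda(c)>0$. Name the other two indices so that $c_j>c'_j$ and $c_k<c'_k$. Then
\[
(c_j-c_j')e_j+\kappa e_i\equiv(c'_k-c_k)e_k\,,
\]
and the point on the left is not in $D$. In particular, $(c_j-c'_j)+\kappa>n_k$.
\end{lemma}

\begin{proof}
The congruence restates $c'-c\equiv\kappa e_i$. The point on the right is in $D$, so the one on the left is not. The latter lies in $\Pi_k$, so Lemma~\ref{le:plane}(1) gives the inequality.
\end{proof}

In the situation of the lemma, if $c-c'=e_j-e_k$ we call the pair a \emph{unit step} in $\Pi_i$, and say that it \emph{eliminates} $k$. Such a step gives
\begin{equation}
\label{eq:unit}
e_k\equiv e_j+\kappa e_i\qquad\text{with}\qquad n_k\le\kappa<\alpha_i\,.
\end{equation}
In a plane of stretch $0$, any two consecutive mixed corners form a unit step. Along a run of consecutive unit steps that eliminate the same index, the labels are monotone.

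\begin{lemma}
\label{le:eliminate}
If $n_1,n_2,n_3\ge2$, then unit steps in two different planes cannot eliminate the same index.
\end{lemma}

\begin{proof}
Unit steps in $\Pi_i$ and $\Pi_j$ eliminating $k$ would give $e_j+\kappa e_i\equiv e_i+\kappa'e_j$, with $2\le\kappa<\alpha_i$ and $2\le\kappa'<\alpha_j$. Then $(\kappa-1)e_i$ and $(\kappa'-1)e_j$ would be distinct congruent elements of $D$.
\end{proof}

\subsection*{The notch}
For the rest of this section we assume that $D$ has a notch $\nu$. Every point $u\ne\nu$ with $0\le u\le\nu$ is then in $D$. A mixed corner $c$ in $\Pi_i$ is \emph{outer} if $c_j\ge\nu_j$ and $c_k\ge\nu_k$. The plane $\Pi_i$ is \emph{crowded} if $n_i\ge\nu_j+\nu_k$.

\begin{lemma}
\label{le:notch}
For each $i$ the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The plane $\Pi_i$ has at most $\nu_i$ outer corners, and at most $\nu_j+\nu_k-2$ other mixed corners. Hence $n_i\le|\nu|-2$.
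\item Distinct outer corners $c,c'$ in $\Pi_i$ satisfy $|c_j-c'_j|>\nu_j$ or $|c_k-c'_k|>\nu_k$.
\item If $\Pi_i$ is crowded, then $\xi_i\ge(n_i+1-\nu_j-\nu_k)\nu_j\nu_k$.
\item In all cases $\xi_i\ge\min\{\nu_j,\nu_k\}$. Hence $\sigma_i\ge1$ when $n_i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c$ be outer. The point $c-\nu_je_j-\nu_ke_k$ is in $D$, and it is congruent to the different point $(\lambda(c)+\nu_i)e_i$, because $\nu\equiv0$. So the latter is not in $D$, and
\[
\alpha_i-\nu_i\le\lambda(c)<\alpha_i\,.
\]
As labels are distinct, this bounds the number of outer corners. Distinct mixed corners of $\Pi_i$ differ in both coordinates, so at most $\nu_j-1$ of them have $c_j<\nu_j$, and at most $\nu_k-1$ have $c_k<\nu_k$.

(2) Arrange the notation as in Lemma~\ref{le:step}. The display above gives $\kappa<\nu_i$. Since $(c_j-c'_j)e_j+\kappa e_i$ is not in $D$, it is not $\le\nu$. Thus $c_j-c'_j>\nu_j$.

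(3) Use coordinates $(x,y)=(u_j,u_k)$. The outer corners are consecutive in the list of mixed corners. By (1), they include at least $n_i+1-\nu_j-\nu_k$ adjacent pairs $(x_p,y_p),(x_{p+1},y_{p+1})$. Apply (2) to such a pair. If $x_{p+1}-x_p>\nu_j$, consider the points
\[
(x,y)\qquad\text{with}\qquad x_p<x<x_{p+1}\quad\text{and}\quad 1\le y\le\nu_k\,.
\]
They lie in $D$, on free columns. Otherwise $y_p-y_{p+1}>\nu_k$, and we take instead the points with $y_{p+1}<y<y_p$ and $1\le x\le\nu_j$, which lie in $D$, on free rows. In either case there are at least $\nu_j\nu_k$ points. Points of the first kind have $x>\nu_j$, so the sets coming from different pairs are disjoint. Now apply Lemma~\ref{le:plane}(2).

(4) By (3) we may assume $n_i<\nu_j+\nu_k$. The rectangle $[1,\nu_j]\times[1,\nu_k]$ is contained in $D$, so each mixed corner lies on at most one of the $\nu_j+\nu_k$ rows and columns through it. One of these is therefore free, and Lemma~\ref{le:plane}(2) gives the bound on $\xi_i$. The claim about $\sigma_i$ follows from Lemma~\ref{le:plane}(3).
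\end{proof}

These estimates are weakest when two coordinates of the notch equal $1$. In that case the two planes through the remaining axis are linked.

\begin{lemma}
\label{le:matching}
Suppose $\nu_i=\nu_j=1$ and $\nu_k=L\ge2$. If $n_i=n_j=L$, then
\[
\sigma_i+\sigma_j\ge2+(L-2)(n_k-1)\,.
\]
\end{lemma}

\begin{proof}
Permuting coordinates, assume $\nu=(1,1,L)$.

We first check that $\nu$ is the least nonzero element of $\NN^3\cap\Lambda$ with respect to $\prec$. Let $w$ be that least element. It is not in $D$, so $w\ge c$ for a corner $c$. The point $w-c+\overline c$ lies in $\NN^3\cap\Lambda$ and precedes $w$, so it is $0$. Thus $w=c$, and Lemma~\ref{le:supports} gives $c=\nu$.

Equality holds in Lemma~\ref{le:notch}(1) for $\Pi_1$ and $\Pi_2$. So each of these planes has one outer corner, and its other mixed corners have third coordinates $1,\dots,L-1$. For $1\le l<L$ write
\[
c_l=(p_l,0,l)\qquad\text{and}\qquad d_l=(0,q_l,L-l)
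\]
for these corners. Then $p_l$ is decreasing in $l$, and $q_l$ is increasing.

We claim that $\lambda(c_l)=q_l-1$. Set $s=\lambda(c_l)$ and $t=\lambda(d_l)$. From $\nu\equiv0$ and $d_l\equiv te_1$ one gets $(1+t,0,l)\equiv(q_l-1)e_2$. The point on the right is in $D$, so the one on the left is not, and hence $1+t\ge p_l$. By symmetry $1+s\ge q_l$. Therefore
\[
\nu-(c_l-\overline{c_l})-(d_l-\overline{d_l})=(1+t-p_l,\,1+s-q_l,\,0)
\]
lies in $\NN^3\cap\Lambda$. It precedes $\nu$, so it is $0$. The claim follows.

Lemma~\ref{le:step}, applied to $c_l$ and $c_{l+1}$, now yields
\[
(p_l-p_{l+1}-1)+(q_{l+1}-q_l-1)\ge n_3-1\qquad\text{for $1\le l\le L-2$}\,.
\]
In each of $\Pi_1$ and $\Pi_2$, take $y=u_3$ as the second coordinate. The stretch is then
\[
\sigma=(x_1-1)+(y_1-L)+\sum_{p=1}^{L-1}(x_{p+1}-x_p-1)\,.
\]
The corner $(x_1,y_1)$ is the outer one, and it differs from $(1,L)$, which is in $D$. So the first two terms contribute at least $1$. Adding the formulas for the two planes and using the preceding inequalities gives the result.
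\end{proof}

\section{Counting corners}
\label{se:counting}

In this section we prove Theorem~\ref{th:corners}. Number the coordinates so that
\[
n_1\ge n_2\ge n_3\,,
\]
and set $\delta=n_1-n_2$. Let $\epsilon$ be $1$ if $D$ has a notch and $0$ if not, and set $r=n_3+\epsilon-1$. The number of corners is $3+n_1+n_2+n_3+\epsilon$, so we have to prove
\begin{equation}
\label{eq:goal}
4m\ge(n_1+n_2+2+r)^2\,.
\end{equation}

\subsection*{The surplus}
Lemma~\ref{le:plane}(1) gives $\alpha_i>\max\{n_j,n_k\}$. Thus each of the three terms in
\[
\varphi=(\alpha_1-n_2-1)+(\alpha_2-n_1-1)+(\alpha_3-n_1-1)
\]
is nonnegative. When $n_i\ge1$ one also has $\alpha_j+\alpha_k\ge2n_i+2+\sigma_i$. It follows that
\begin{align}
\label{eq:phi-one}
\varphi&\ge\sigma_i&&\text{if $n_i=n_1\ge1$}\,,\\
\label{eq:phi-all}
2\varphi&\ge\sigma_1+\sigma_2+\sigma_3&&\text{if $n_1=n_2=n_3\ge1$}\,.
\end{align}
Set $Y=\xi_1+\xi_2+\xi_3+\varphi$, and let $I$ be the number of interior points of $D$. Counting the points of $D$ according to their support gives
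\[
m=1+2n_1+n_2+\binom{n_1}2+\binom{n_2}2+\binom{n_3}2+Y+I\,,
\]
which can be rewritten as
\[
4m=(n_1+n_2+2)^2+\delta^2+2\delta+2n_3(n_3-1)+4(Y+I)\,.
\]
This proves \eqref{eq:goal} when $r\le0$. From now on assume $r\ge1$. Substituting $n_1=n_2+\delta$ and $n_3=r+1-\epsilon$ shows that \eqref{eq:goal} is equivalent to
\begin{equation}
\label{eq:surplus}
Y+I\ \ge\ r(n_2+\epsilon)+\frac{1-(r-1-\delta)^2}4\,.
\end{equation}
We verify this inequality, first when there is no notch.

\subsection*{Staircases without a notch}
Here $n_3=r+1\ge2$.

\begin{lemma}
\label{le:two}
If $n_3\ge2$, then $Y\ge2$.
\end{lemma}

\begin{proof}
Suppose $Y\le1$. By Lemma~\ref{le:plane}(4) and \eqref{eq:phi-one}, one has $Y\ge2\sigma_i$ whenever $n_i=n_1$. So $\sigma_i=0$ for these $i$.

If $n_1=2$, then each plane has a unit step, and its two labels differ by at least $2$, by \eqref{eq:unit}. As $\varphi\le1$, two of the $\alpha_i$ equal $3$. The corresponding two planes both have a corner with label $0$, which is impossible.

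Hence $n_1\ge3$, and $\Pi_1$ has $n_1-1\ge2$ consecutive unit steps. Its labels lie between $0$ and $\alpha_1-1$, and $\alpha_1-1\le n_2+1$. These steps cannot all eliminate $2$, since \eqref{eq:unit} would give $2n_2\le n_2+1$. Two possibilities remain.

(a) All the steps eliminate $3$. Then $2(n_1-1)\le\alpha_1-1\le n_2+1$, so $n_1=n_2=3$ and $\alpha_1=n_2+2$.

(b) Two adjacent steps eliminate different indices. They give
\[
e_3\equiv e_2+\kappa e_1\quad\text{and}\quad e_2\equiv e_3+\kappa'e_1\,,
\qquad\text{with $\kappa\ge2$ and $\kappa'\ge n_2$}\,.
\]
The three labels involved are distinct, so $\kappa\ne\kappa'$. If $\kappa>\kappa'$, then $\kappa>n_2$. If $\kappa<\kappa'$, then $(\kappa'-\kappa,0,2)$ is congruent to $2e_2\in D$, so it is not in $D$; thus $\kappa'\ge\kappa'-\kappa+2>n_2$. Either way $\alpha_1=n_2+2$.

In both cases a step in $\Pi_1$ eliminates $3$, and $\alpha_1=n_2+2$. Since $Y\le1$, we get $\alpha_2=n_1+1$ and $\xi_2=\xi_3=0$, whence $\sigma_2=\sigma_3=0$. By Lemma~\ref{le:eliminate}, each of the $n_2-1$ unit steps in $\Pi_2$ eliminates $1$. Then \eqref{eq:unit} gives $(n_2-1)n_1\le\alpha_2-1=n_1$, so $n_2=2$ and we are in case (b). Now steps in $\Pi_1$ eliminate $2$ and $3$, and a step in $\Pi_2$ eliminates $1$. The existence of a unit step in $\Pi_3$ contradicts Lemma~\ref{le:eliminate}.
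\end{proof}

\begin{proposition}
\label{pr:no-notch}
Inequality \eqref{eq:surplus} holds when $\epsilon=0$.
\end{proposition}

\begin{proof}
Let $p,q\ge1$ satisfy $p+q\le n_3$. By Lemma~\ref{le:plane}(1), the interior point $(p,q,l)$ lies in $D$ for $1\le l\le\min\{n_2-p,\,n_1-q\}$. We combine this with Lemma~\ref{le:two}.

If $n_3=2$, the pair $(1,1)$ gives $I\ge n_2-1$. Thus $Y+I\ge n_2+1$, which suffices.

If $n_3=3$, the pairs $(1,1)$, $(2,1)$, $(1,2)$ give $I\ge3n_2-5+\min\{\delta,1\}$. As $n_2\ge3$, we get $Y+I\ge2n_2+\min\{\delta,1\}$. This suffices, because the right side of \eqref{eq:surplus} is $2n_2$ when $\delta=0$, and is always less than $2n_2+1$.

If $n_3\ge4$, use $(1,1)$, $(2,2)$, and the pairs $(p,1)$ and $(1,p)$ for $2\le p<n_3$. They give
\begin{align*}
I&\ge 2n_2-3+(n_3-2)(2n_2-n_3-1)\\
 &\ge 2n_2-3+(n_3-2)(n_2-1)=n_2n_3-n_3-1\,.
\end{align*}
Hence $Y+I\ge n_2n_3-n_3+1\ge rn_2+1$.
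\end{proof}

\subsection*{Staircases with a notch}
Assume now that $\epsilon=1$, so that $r=n_3$. Lemma~\ref{le:notch} and \eqref{eq:phi-one} give
\begin{equation}
\label{eq:basic}
|\nu|\ge n_1+2\,,\qquad \varphi\ge1\,,\qquad\text{and}\qquad \xi_i,\sigma_i\ge1\quad\text{for each $i$}\,.
\end{equation}
In particular $Y\ge4$, and an interior point $u$ with $|u|\le n_1+1$ lies in $D$ as soon as its three projections do. By \eqref{eq:phi-all}, if $n_1=n_2=n_3$ then $\varphi\ge2$. We also record that
\begin{equation}
\label{eq:long}
\xi_i\ge L+1-n_i\qquad\text{when $\{\nu_j,\nu_k\}=\{1,L\}$}\,,
\end{equation}
since the points $(1,l)$ of $\Pi_i$ with $n_i\le l\le L$ contribute to the excess.

\begin{proposition}
\label{pr:small}
Inequality \eqref{eq:surplus} holds when $\epsilon=1$ and $r\le2$.
\end{proposition}

\begin{proof}
The points $(1,1,l)$ with $1\le l\le n_2-1$ lie in $D$. So $Y+I\ge n_2+3$, which settles the case $r=1$.

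Let $r=2$. It suffices to prove that $Y+I\ge2n_2+2+\min\{\delta,1\}$. By Lemma~\ref{le:plane}(3), one of $(2,1,0)$ and $(1,2,0)$ is in $D$. So are the points above it with third coordinate at most $n_2-2$. We have now found $2n_2-3$ interior points of $D$, all with coordinate sum at most $n_2+1$. If $\delta\ge1$, then $|\nu|\ge n_2+3$, so there is a further interior point $u\le\nu$ of $D$ with $|u|=n_2+2$. It thus remains to show that $Y\ge5$.

Suppose $Y=4$, so that $\varphi=1$ and each $\xi_i=1$. By Lemma~\ref{le:notch}(4), two coordinates of $\nu$ equal $1$; say $\nu_i=\nu_j=1$ and $\nu_k=L$. Then $L\ge n_1\ge2$, and \eqref{eq:long} forces $n_i=n_j=L$. Lemmas~\ref{le:plane}(4) and~\ref{le:matching} give
\[
2=\xi_i+\xi_j\ge2+(L-2)(n_k-1)\,.
\]
Hence $L=2$, and $n_1=n_2=n_3=2$. But then $\varphi\ge2$, a contradiction.
\end{proof}

For the remaining case, let $T$ be the set of interior points $u$ such that
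\[
u_2+u_3\le n_1\,,\qquad u_1+u_3\le n_2\,,\qquad u_1+u_2\le n_3\,,\qquad |u|\le n_1+1\,.
\]
It is contained in $D$. Call an interior point of $D\setminus T$ \emph{extra}, and set
\[
Z=Y+I-|T|\,.
\]
Thus $Z$ is the sum of $Y$ and the number of extra points. Observe that if $\Pi_i$ is not crowded, then the $\nu_i-1$ points obtained from $\nu$ by lowering its $i$th coordinate to a smaller positive value are extra. These sets of points are disjoint for different $i$.

\begin{lemma}
\label{le:eight}
If $\epsilon=1$ and $r\ge3$, then $Z\ge8$.
\end{lemma}

\begin{proof}
Name the indices so that $\nu_i\le\nu_j\le\nu_k$. In this proof, points are written in the coordinate order $(u_i,u_j,u_k)$. Each of $n_i,n_j,n_k$ is at least $3$.

\emph{Case 1: $\nu_i\ge2$.} By Lemma~\ref{le:notch}, a crowded plane has excess at least $4$. A plane that is not crowded has excess at least $2$, and supplies an extra point. Hence $Z\ge9$.

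\emph{Case 2: $\nu=(1,p,q)$ with $2\le p\le q$.} Lemma~\ref{le:notch}(4) gives $\xi_i\ge p$. If $\Pi_j$ or $\Pi_k$ is crowded, it has excess at least $p$; if not, it has excess at least $1$ and supplies at least $p-1$ extra points. Therefore
\[
Z\ge3p+\varphi\,.
\]
We may thus assume $p=2$. If $q=2$, then $n_1=n_2=n_3=3$ by \eqref{eq:basic}, so $\varphi\ge2$ and we are done.

Suppose $q\ge3$. We have $Z\ge7$ and need to gain one more. The plane $\Pi_k$ is crowded, so the only extra point that may have been counted is $(1,1,q)$. If $n_k\ge4$, then $\xi_k\ge4$ by Lemma~\ref{le:notch}(3). If $n_i=3$, then $(1,2,2)$ is extra. Assume then that $n_k=3$ and $n_i\ge4$. The plane $\Pi_k$ has at least two outer corners, by Lemma~\ref{le:notch}(1). If neither $(2,2,0)$ nor $(1,3,0)$ were in $D$, these two points would be the outer corners, contrary to Lemma~\ref{le:notch}(2). So one of them is in $D$, and accordingly $(2,2,1)$ or $(1,3,1)$ is extra.

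\emph{Case 3: $\nu=(1,1,L)$.} Here $L\ge n_1\ge3$, and Lemma~\ref{le:notch}(3) gives $\xi_k\ge n_k-1\ge2$. We may assume $n_i\le n_j$.

If $n_i=L$, then $n_i=n_j=n_1$, and Lemma~\ref{le:matching} gives $\sigma_i+\sigma_j\ge4$. So $\xi_i+\xi_j\ge4$, and $\varphi\ge2$ by \eqref{eq:phi-one}. Hence $Z\ge8$.

If $n_i<L$, then $\xi_i\ge2$ by \eqref{eq:long}, and $(1,1,n_i)$ is extra. Together with $\xi_j\ge1$, $\xi_k\ge2$, and $\varphi\ge1$, this gives $Z\ge7$. Suppose equality holds. Then $\xi_k=2$ and $n_k=3$. Also $\xi_j=1$, so $n_j=L\ge4$.

We claim that $(3,1,0)\in D$. Otherwise it is a corner, and the mixed corners of $\Pi_k$ are $(1,y_1,0)$, $(2,y_2,0)$, and $(3,1,0)$. All three are outer, so Lemma~\ref{le:notch}(2) gives $y_2\ge3$ and $y_1\ge5$. Then $(2,2,0)$, $(1,3,0)$, and $(1,4,0)$ lie in $D$, contradicting $\xi_k=2$. This proves the claim. As $n_j\ge4$, the point $(3,1,1)$ is a second extra point, contradicting $Z=7$.
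\end{proof}

\begin{proposition}
\label{pr:large}
Inequality \eqref{eq:surplus} holds when $\epsilon=1$ and $r\ge3$.
\end{proposition}

\begin{proof}
For $p,q\ge1$ with $p+q\le r$, the number of points $u\in T$ with $(u_1,u_2)=(p,q)$ is
\[
\min\{n_2-p,\ n_1+1-p-q\}=n_2+1-p-q+\min\{q-1,\delta\}\,.
\]
Summing over these pairs gives
\[
|T|\ \ge\ \binom{r+1}3+\binom r2(n_2-r)+\binom{r-1}2\min\{\delta,1\}\,.
\]
The right side of \eqref{eq:surplus} is at most
\[
\frac{3r^2+6r}4+r(n_2-r)+\frac{(r-1)^2}4\min\{\delta,1\}\,.
\]
For $r\ge3$ one has $\binom r2\ge r$ and $\binom{r-1}2\ge(r-1)^2/4$. Since $Y+I\ge|T|+8$ by Lemma~\ref{le:eight}, it remains to check that
\[
\binom{r+1}3+8\ge\frac{3r^2+6r}4\,.
\]
For $r=3$ this reads $12\ge45/4$, and for $r=4$ both sides are $18$. On passing from $r$ to $r+1$ the left side increases by $\binom{r+1}2$ and the right side by $(6r+9)/4$, which is smaller when $r\ge4$.
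\end{proof}

Propositions~\ref{pr:no-notch}, \ref{pr:small}, and~\ref{pr:large} establish \eqref{eq:surplus} in all cases. This completes the proof of Theorem~\ref{th:corners}.

\section{Applications to numerical semigroups}
\label{se:semigroups}

Let $S$ be a numerical semigroup minimally generated by $m,a_1,a_2,a_3$, where $m$ is the multiplicity. Let $\mathfrak p$ be the kernel of the surjection
\[
\Bbbk[x_0,x_1,x_2,x_3]\longrightarrow\Bbbk[S]\subseteq\Bbbk[z]\,,\qquad x_0\mapsto z^m,\quad x_i\mapsto z^{a_i}\,.
\]
Thus $\rho(S)$ is the minimal number of generators of $\mathfrak p$. For $u\in\ZZ^3$ set $\deg u=a_1u_1+a_2u_2+a_3u_3$, and for $u\in\NN^3$ write $x^u=x_1^{u_1}x_2^{u_2}x_3^{u_3}$.

\subsection*{From corners to relations}
The subgroup $\Lambda=\{u\in\ZZ^3\mid m\text{ divides }\deg u\}$ has index $m$. Order $\ZZ^3$ by degree, breaking ties lexicographically, and let $D$ be the resulting staircase.

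\begin{lemma}
\label{le:relations}
The number $\rho(S)$ is at most the number of corners of $D$. Equality holds if $\deg c>\deg\overline c$ for every corner $c$.
\end{lemma}

\begin{proof}
For each corner $c$, the ideal $\mathfrak p$ contains the binomial
\[
x^c-x_0^{s(c)}x^{\overline c}\qquad\text{where $s(c)=(\deg c-\deg\overline c)/m\ge0$}\,.
\]
By induction on the term order, modulo these binomials every monomial equals one of the form $x_0^sx^u$ with $u\in D$. The latter monomials map to distinct powers of $z$, so the binomials generate $\mathfrak p$. If each $s(c)$ is positive, the image of $\mathfrak p$ modulo $x_0$ is the monomial ideal minimally generated by the $x^c$. So $\mathfrak p$ cannot be generated by fewer elements.
\end{proof}

\subsection*{Extremal semigroups}
We now show that the bound is attained for each multiplicity.

\begin{proposition}
\label{pr:examples}
For each $m\ge4$ there is a numerical semigroup $S$ of embedding dimension four and multiplicity $m$ with $\rho(S)=\lfloor2+2\sqrt m\rfloor$.
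\end{proposition}

\begin{proof}
Set $h=\lfloor\sqrt m\rfloor\ge2$ and $M=\{u\in\NN^3\mid u_1u_2=0\}$. The linear map
\[
u\longmapsto(A,B)=(u_2+u_3,\,u_1+u_3)
\]
restricts to a bijection $M\to\NN^2$. We write $[A,B]$ for the point of $M$ corresponding to $(A,B)$; its coordinate sum is $\max\{A,B\}$. The points immediately below $[A,B]$ in $\NN^3$ are $[A-1,B-1]$ when $A,B\ge1$, the point $[A-1,B]$ when $A>B$, and the point $[A,B-1]$ when $B>A$.

In each of two cases we specify a set $D'\subseteq M$ that is closed under going down, a linear form $\ell$ on $\ZZ^3$, and a weight vector $w$.

\emph{Case 1: $m=h^2+t$ with $0\le t\le h$.} Take $\ell=hA+B$ and $w=(h+2,h+1,h+2)$, and set
\[
D'=\{[A,B]\mid A,B<h\}\cup\{[h,B]\mid B<t\}\,.
\]
The form $\ell$ maps $D'$ bijectively onto $\{0,\dots,m-1\}$. The minimal elements of $\NN^3\setminus D'$ are $e_1+e_2$ and
\[
[A,h]\ \ (0\le A\le h),\qquad [h,B]\ \ (t\le B<h),\qquad [h+1,B]\ \ (0\le B<t)\,.
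\]
There are $2h+2$ of them.

\emph{Case 2: $m=(h+1)^2-t$ with $1\le t\le h$.} Take $\ell=(h+1)A-B$ and $w=(h+1,h+2,h+2)$, and set
\[
D'=\{[A,B]\mid A,B\le h\}\setminus\{[h,B]\mid B<t\}\,.
\]
The form $\ell$ maps $D'$ bijectively onto $\{-h,\dots,m-1-h\}$. The minimal elements of $\NN^3\setminus D'$ are $e_1+e_2$ and
\[
[A,h+1]\ \ (0\le A\le h+1),\quad [h,B]\ \ (0\le B<t),\quad [h+1,B]\ \ (t<B\le h)\,.
\]
There are $2h+3$ of them.

In both cases the number of minimal elements is $\lfloor2+2\sqrt m\rfloor$. For each such element $c$, let $c'$ be the point of $D'$ with $\ell(c')\equiv\ell(c)$ modulo $m$. We claim that $w\cdot c>w\cdot c'$.

Since $|c'|\le h$, the claim holds whenever $|c|>|c'|$. This covers $c=e_1+e_2$, for which $c'=e_3$. Every other $c$ has $|c|\ge h$, so it remains to consider $|c|=|c'|=h$. Comparing values of $\ell$, one finds that this happens only for
\begin{align*}
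c&=[h-1,h]=(1,0,h-1)\,, & c'&=[h,0]=he_2 &&\text{in Case 1, if $t\ge1$;}\\
c&=[h,t-1]=(0,h-t+1,t-1)\,, & c'&=[0,h]=he_1 &&\text{in Case 2.}
\end{align*}
For these $w\cdot c=h(h+2)$ and $w\cdot c'=h(h+1)$, so the claim is proved.

Set $a_i=Kmw_i+\ell(e_i)$, with $K$ a large integer. Then $\deg u\equiv\ell(u)$ modulo $m$, and $\deg c>\deg c'$ for each $c$ as above. The $a_i$ exceed $m$, each is less than twice any other, and $a_1$ is prime to $m$. Their residues modulo $m$ are distinct and nonzero, because $0,e_1,e_2,e_3$ are in $D'$. So $m,a_1,a_2,a_3$ minimally generate a numerical semigroup $S$ of multiplicity $m$.

The staircase $D$ of $S$ contains none of the points $c$, so $D\subseteq D'$. Both sets have $m$ elements, so they are equal. Lemma~\ref{le:relations} now gives the stated value of $\rho(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{le:relations} and Theorem~\ref{th:corners} give $\rho(S)\le2+2\sqrt m$. Proposition~\ref{pr:examples} shows that the integer part of this bound is attained.
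\end{proof}

\subsection*{From relations to type}
We use the following consequence of Euler's formula for planar graphs, from \cite[Corollary~3.15]{MillerSturmfels}: an ideal $J$ generated by $g\ge3$ monomials in $\Bbbk[x_1,x_2,x_3]$ has at most $2g-5$ minimal second syzygies. Equivalently, the socle of $\Bbbk[x_1,x_2,x_3]/J$ has dimension at most $2g-5$.

\begin{proof}[Proof of Theorem~\ref{th:type}]
Let $S_0$ be the submonoid generated by $a_1,a_2,a_3$, and set $E=S_0\cap(m+S)$. The map $\Bbbk[S_0]\to\Bbbk[S]/(z^m)$ is surjective, and its kernel is spanned by the $z^s$ with $s\in E$. This kernel is also the image of $\mathfrak p$ under the map sending $x_0$ to $0$ and $x_i$ to $z^{a_i}$. So it can be generated by $\rho(S)$ elements. The set
\[
E_0=E\setminus\bigcup_{i=1}^3(a_i+E)
\]
indexes its minimal generators. Hence $|E_0|\le\rho(S)$ and $E=E_0+S_0$.

If $f$ is a pseudo-Frobenius number of $S$, then $f+m$ lies in $S_0\setminus E$, while $f+m+a_i$ lies in $E$ for each $i$. Fix points $q(f,i)\in\NN^3$ such that
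\[
f+m+a_i-\deg q(f,i)\in E_0\,.
\]
Let $C$ be an integer larger than all the coordinates of these finitely many points.

Let $Q_N$ be the set of integer points in the cube $[-N,N]^3$. For each $s\in S_0$, the points of $\ZZ^3$ of degree $s$ form a coset of the rank two lattice of points of degree $0$. So their number in $Q_N$ is $\gamma N^2+O(N)$, where $\gamma>0$ does not depend on $s$. Consider the monomial ideal
\[
J_N=\bigl(x^{u+(N,N,N)}\mid u\in Q_N\text{ and }\deg u\in E_0\bigr)\,.
\]
It is generated by $|E_0|\gamma N^2+O(N)$ monomials.

Suppose $v\in Q_{N-C}$ has degree $f+m$, for a pseudo-Frobenius number $f$. The monomial $x^{v+(N,N,N)}$ is not in $J_N$, because $f+m\notin E$. Its product with each $x_i$ is in $J_N$, because $v+e_i-q(f,i)$ lies in $Q_N$ and has degree in $E_0$. Thus these monomials give linearly independent elements of the socle of $\Bbbk[x_1,x_2,x_3]/J_N$, and hence
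\[
\type(S)\,\gamma N^2\le2|E_0|\,\gamma N^2+O(N)\,.
\]
Letting $N$ tend to infinity yields $\type(S)\le2|E_0|\le2\rho(S)$.
\end{proof}

\begin{corollary}
In any family of numerical semigroups of embedding dimension four, the Betti numbers $b_1,b_2,b_3$ of the semigroup rings are either all bounded or all unbounded.
\end{corollary}

\begin{proof}
One has $b_1=\rho(S)$, $b_3=\type(S)$, and $b_2=b_1+b_3-1$. Theorem~\ref{th:type} gives $b_3\le2b_1$, and \cite[Theorem~7]{Bresinsky88} gives $b_1\le4+9b_3$.
\end{proof}

\subsubsection*{Notes}
The corollary is the case of embedding dimension four of the uniform boundedness problem in \cite[Section~6]{MS}, where the reduction to a bound on the type is already pointed out. Lemma~\ref{le:relations} is a standard Gr\"obner basis argument. The examples in Proposition~\ref{pr:examples} are variations on those of \cite{Arslan, Bresinsky75}; as there, the monomial $x_1x_2$ occurs in a relation, which confines the staircase to two planes.

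\end{document}
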